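\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fx}{{\mathfrak x}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
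\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sEnd}{{\mathcal End}}
\begin{document}
\title[Families of abelian varieties in characteristic $p$]{Families of abelian varieties over curves in characteristic $p$ with the maximal number of special fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $k$ be an algebraic closure of $\F_p$, let $Y$ be a connected non-singular projective curve over $k$, and let $U$ be the complement of a finite set $S\subset Y$ with
$$
\chi=\deg\Omega^1_Y(\log S)>0 .
$$
We consider an abelian scheme $A\to U$ of relative dimension $g$ with semi-stable reduction along $S$. It will be called \emph{isotrivial} if its geometric generic fibre is isogenous to an abelian variety defined over $k$. The logarithmic Gauss--Manin connection induces the Higgs field
$$
\theta:E^{1,0}\longrightarrow E^{0,1}\otimes\Omega^1_Y(\log S),
$$
which we call \emph{maximal} if it is an isomorphism. A family of elliptic curves with maximal Higgs field is called \emph{modular}. Its base $U$ is a finite \'etale covering of the moduli stack of elliptic curves, tame at the cusp.

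Over the complex numbers Viehweg and Zuo proved the following.

\begin{theorem}[{\cite[Theorem 0.2]{VZ1}}]\label{VZ}
Consider a semi-stable family of complex abelian varieties with $S\neq\emptyset$, whose Higgs field is maximal after removing the flat part. Over some finite \'etale covering of $Y$ it is isogenous to $B\times E^{g_0}$, with $B$ constant and $E$ a modular family of elliptic curves.
\end{theorem}

The case $S=\emptyset$ is treated in \cite{VZ2}, and bases of higher dimension in \cite{MVZ} and \cite{CGT}, always over $\mathbb C$. The purpose of this note is to extend \ref{VZ} to positive characteristic. Read literally the statement is false for every odd $p$, already for $g=2$ (see \ref{counter}). The invariant which does detect the products $B\times E^{g_0}$ is the number of points of the following kind.

\begin{definition}\label{special}
Let $q$ be a power of $p$. A point $x\in U(k)$ is \emph{$q$-special} if, for some isomorphism $\hat\sO_{Y,x}\simeq k[[t]]$, the restriction of $A[p^\infty]$ to $k[[t]]$ is the base change of a $p$-divisible group $\sG$ over $\F_{q^2}[[t]]$ whose closed fibre has Frobenius endomorphism $q$ or $-q$.
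\end{definition}

\begin{theorem}\label{main}
Assume that $A\to U$ is not isotrivial.
\begin{enumerate}
\item[i)] There are at most $\frac{q-1}{2}\cdot\chi$ points which are $q$-special.
\item[ii)] If $S\neq\emptyset$ and if this bound is reached, then $q=p$, and over some finite \'etale covering $Y'\to Y$ the family is isogenous to
$$
B\times E\times_{Y'}\cdots\times_{Y'}E ,
$$
where $B$ is a supersingular abelian variety over $k$ and $E$ a modular family of elliptic curves.
\item[iii)] Conversely, each such product is isogenous to a family reaching the bound for $q=p$.
\end{enumerate}
\end{theorem}

There is no restriction on $p$ or $g$, and no hypothesis on the Higgs field, the Newton polygon, the monodromy or the liftability of $A$. Special fibres are supersingular, so a family with an arbitrary fixed part should be divided by that part before the theorem is applied. As a first consequence one obtains the exact condition under which \ref{VZ} survives in characteristic $p$.

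\begin{corollary}\label{higgs}
Assume that $S\neq\emptyset$ and that $\theta$ is maximal. Then $A$ becomes isogenous to the $g$-th power of a modular family of elliptic curves over a finite \'etale covering of $Y$, if and only if all $x\in U(k)$ with $A_x$ non-ordinary are $p$-special.
\end{corollary}

If the family is defined over $\F_{q^2}$, each rational point whose fibre attains one of the Weil bounds is $q$-special. So \ref{main} contains a purely numerical criterion.

\begin{corollary}\label{finite}
Let $Y$, $S\neq\emptyset$ and $A\to U$ be defined over $\F_{q^2}$, with $A$ not isotrivial. Assume that $\#A_x(\F_{q^2})=(q\pm1)^{2g}$ for at least $\frac{q-1}{2}\cdot\chi$ points $x\in U(\F_{q^2})$. Then the conclusion of \ref{main}, ii), holds.
\end{corollary}

For the rational points in \ref{finite} the inequality is not new. It follows from the bound of Drinfeld and Vl\u{a}du\c{t} \cite{DV}, applied to the tower of projective $l$-power level structures, and Shimura curves show that it is sharp \cite{Ih2}. The point of \ref{main} is the case of equality. Earlier characterizations of Shimura curves in characteristic $p$, as in \cite{Xi} and \cite{Kr}, start from a $p$-divisible group of height two or from a local system of rank two. Here the main task is to find an object of rank two, which over $\mathbb C$ is provided by Simpson's correspondence. We do not classify the families reaching the bound when $S=\emptyset$.

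For the proof we pair the largest and the smallest slope of an $F$-isocrystal in an infinitesimal neighbourhood of the diagonal of $Y\times Y$. The leading term of the pairing is a multivalued differential form. A partial Frobenius forces it to vanish to order at least $2/(q-1)$ at the special points, as does the differential which Ihara \cite{Ih1} attached to a congruence relation. The use of partial Frobenius maps goes back to Drinfeld, and the integrality statement \ref{integral} is a form of de Jong's reverse filtration \cite{dJ}. To pass from the slope filtration to the monodromy group we rely on Tsuzuki \cite{Ts} and D'Addezio \cite{DA}. As in \cite{VZ1}, the isogeny is finally obtained from a ``unitary'' direct factor of rank $g_0^2$ of the endomorphisms.

\section{$F$-isocrystals and their monodromy}\label{iso}

Fix a finite field over which $Y$, $S$ and $A$ are defined. All global $F$-isocrystals are taken over this field. Let $M$ be the contravariant Dieudonn\'e $F$-isocrystal of $A$, and let $U^\circ\subset U$ be a dense open affine subset on which its slopes are constant. Write $K=k(Y)$ and $C=\bar K$. For an $F$-isocrystal $V$ on $U^\circ$ let $D(V)$ be its fibre over $C$. This is a $W(C)[1/p]$-vector space, graded by the slopes. We will use the following known results.

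\begin{enumerate}
\item[(a)] $M$ comes from a logarithmic Dieudonn\'e crystal on $(Y,S)$. Its residue $N_s$ at $s\in S$ is nilpotent, lowers the slopes by one, and has rank at most the toric rank of $A$ at $s$ (\cite[\S4]{KT}). The restriction from logarithmic isocrystals with nilpotent residues to overconvergent isocrystals on $U^\circ$ is fully faithful (\cite[5.2.1 and 6.4.5]{Ke}).
\item[(b)] The overconvergent $F$-isocrystal $M$ is semi-simple, and its endomorphisms are given by $\End(A)\otimes\Q_p$ (\cite{dJ}, \cite[Theorems 1.1 and 1.2]{Pa}).
\item[(c)] Let $V$ be an overconvergent $F$-isocrystal with constant slopes. Let $G$ and $P$ in ${\rm Gl}(D(V))$ be the monodromy groups of the underlying overconvergent and convergent isocrystals, respectively. Then $P$ is the stabilizer in $G$ of the slope filtration (\cite[Theorem 1.1.1]{DA}).
\item[(d)] If $V$ in (c) is irreducible, each non-zero convergent sub-$F$-isocrystal contains the first step of the slope filtration (\cite{Ts}, \cite[Theorem 1.2.2]{DA}). Dually, no proper one maps onto the quotient of largest slope.
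\end{enumerate}

Put $\sE=\sEnd(M)$, and let $\sT$ be the category of direct factors of finite sums of tensor powers of $\sE$. It is semi-simple and closed under duals and exterior powers, and by (a) its objects extend to $(Y,S)$.

Until the end of Section \ref{splitting} we assume that $A$ is not isotrivial, and we fix a finite non-empty set $\Sigma$ of $q$-special points. We write $q=p^r$ and $Q=q^2$. At a point of $\Sigma$ the slopes of $M$ are $1/2$, and those of $V\in\sT$ are zero. So the slopes of $D(V)$ add up to zero. A supersingular abelian variety over $C$ is isogenous to a power of a supersingular elliptic curve \cite{Oo}, hence $\sE$ is not unit-root.

Choose $h>0$ such that all slopes of $D(\sE)$ lie in $\frac1h\Z$. For $V\in\sT$ let $\lambda(V)$ be the largest slope of $D(V)$, and
$$
T(V)=\{u\in D(V);\ F^hu=p^{h\lambda(V)}u\}.
$$
This is a $\Q_{p^h}$-structure on the part of slope $\lambda(V)$, with a linear action of ${\rm Aut}(C/K)$. It does not change if $C$ is enlarged. If $V$ is not unit-root, both $\lambda(V)$ and $\lambda(V^\vee)$ are positive.

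\section{Valuations on crystalline period rings}

Let $R$ be a perfect domain of characteristic $p$ and $\varpi\in R$ a non-zero non-unit. Then $A_{\rm cris}(R/\varpi)$ is the $p$-adic completion of $W(R)[\,[\varpi]^j/j!;\ j\geq1]$. We put $\BB(R)=A_{\rm cris}(R/\varpi)[1/p]$ and write $\varphi$ for the Frobenius. Each $b\in\BB(R)$ can be written as
$$
b=z+p^{-c}\sum_{j\geq1}a_j\frac{[\varpi]^j}{j!},\qquad z=\sum_{n\geq-c}p^n[z_n],\quad a_j\in W(R),\quad a_j\to0 .
$$
We call such a $z$ a \emph{representative} of $b$.

Let $\nu\geq0$ be a real valuation on $R$ with $\nu(\varpi)>0$. The Gauss valuation
$$
\nu^{(\rho)}\Big(\sum p^n[z_n]\Big)=\inf_n\big(n+\rho\,\nu(z_n)\big)
$$
(see \cite[1.4]{FF}) is non-negative on $[\varpi]^j/j!$ for $\rho\,\nu(\varpi)\geq1$. For those $\rho$ it extends by continuity to $\BB(R)$, and
\begin{equation}\label{rest}
\nu^{(\rho)}(\varphi b)=\nu^{(p\rho)}(b),\qquad \nu^{(\rho)}(b-z)\geq\rho\,\nu(\varpi)-c .
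\end{equation}
For $0<m\in\frac1h\Z$ we say that $b$ has \emph{weight} $m$ if $\varphi^hb=p^{hm}b$. In this case we define
$$
\nu(b)=\liminf_{n\to\infty}\ p^{n/m}\,\nu(z_n).
$$

\begin{lemma}\label{val} Let $b$ and $b'$ be of weight $m$.
\begin{enumerate}
\item[i)] $\nu(b)$ lies in $(0,\infty]$ and depends only on the numbers $\nu^{(\rho)}(b)$ for $\rho\gg0$. It is finite if and only if they are. One has $\nu(pb)=p^{1/m}\nu(b)$ and $\nu(b+b')\geq\min(\nu(b),\nu(b'))$.
\item[ii)] If $\nu(b)\geq\kappa$ for a real number $\kappa>0$, then $p^{n/m}\nu(z_n)\geq\kappa$ for all $n\geq n_0$, where $n_0$ depends only on $\kappa$, $c$, $m$ and $\nu(\varpi)$.
\item[iii)] If $\nu(b)<\infty$, there is a residue class modulo $hm$ with the following property. For any two representatives $z$, $z'$ and all large $n$ in this class
$$
p^{n/m}\nu(z_n)=\nu(b)\quad\mbox{and}\quad\nu(z_n-z'_n)>\nu(z_n).
$$
\end{enumerate}
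\end{lemma}

\begin{proof}
Consider $\Phi(y)=\min_{x\in\mathbb R}(x+yp^{-x/m})=m\log_py+{\rm const}$. The function $\nu^{(\rho)}(b)$ is non-decreasing in $\rho$, and it increases by $hm$ when $\rho$ is multiplied by $p^h$. So either it is identically $\infty$, or it differs from $\Phi(\rho)$ by a bounded periodic function of $\log\rho$. In the second case (\ref{rest}) gives $\nu^{(\rho)}(b)=\nu^{(\rho)}(z)$ for large $\rho$, and in particular this function is continuous. Let $\kappa_0\in(0,\infty]$ be maximal with $\nu^{(\rho)}(b)\geq\Phi(\kappa_0\rho)$ for all $\rho$. We prove ii) and iii) with $\kappa_0$ in place of $\nu(b)$. This shows $\nu(b)=\kappa_0$, and i) follows.

For $\kappa\leq\kappa_0$ let $\rho_n$ be the number for which the minimum defining $\Phi(\kappa\rho_n)$ is attained at $x=n$. It grows exponentially with $n$. For $n\geq n_0$ one obtains from (\ref{rest})
$$
n+\rho_n\nu(z_n)\geq\min\big(\Phi(\kappa\rho_n),\ \rho_n\nu(\varpi)-c\big)=n+\rho_n\kappa p^{-n/m},
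$$
which is ii).

If $\kappa_0<\infty$, the equality $\nu^{(\rho)}(b)=\Phi(\kappa_0\rho)$ holds for some $\rho$, and then for all its multiples by powers of $p^h$. Take a large one, and an $n$ with $\nu^{(\rho)}(z)=n+\rho\nu(z_n)$. Near $\rho$ the line $\rho'\mapsto n+\rho'\nu(z_n)$ lies above the graph of $\Phi(\kappa_0\rho')$ and touches it, so it is the tangent. Hence $\rho=\rho_n$ and $\nu(z_n)=\kappa_0p^{-n/m}$. In particular $n$ is unique, it is the same for $z'$, and it increases by $hm$ when $\rho$ is multiplied by $p^h$. By (\ref{rest}) one has $\nu^{(\rho)}(z-z')>\nu^{(\rho)}(z)$. So $\nu^{(\rho)}([z_n]-[z'_n])>\rho\nu(z_n)$, and the zeroth coefficient of $[z_n]-[z'_n]$ is $z_n-z'_n$.
\end{proof}

\section{Pairing the extreme slopes}

Let $t\in K$ be separating, and let $R_\eta=C[[\ve^{1/p^\infty}]]$ be the $\ve$-adic completion of $C[\ve^{1/p^\infty}]$. We take $\varpi=\ve$ and the valuation $\ord$ with $\ord(\ve)=1$. The elements of $A_{\rm cris}(R_\eta/\ve)$ are the sums $\sum_i a_i[\ve]^i/\lfloor i\rfloor!$, with $0\leq i\in\Z[1/p]$ and with $a_i\in W(C)$ tending to zero. On such a sum $\ord^{(\rho)}$ takes the value $\min_i(v_p(a_i/\lfloor i\rfloor!)+\rho i)$. So $\ord(b)<\infty$ for all $b\neq0$ of positive weight.

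Let $p_2:C\to R_\eta$ be the inclusion, and $p_1:C\to R_\eta$ the Taylor expansion $t\mapsto t+\ve$. Both are $k$-linear, and they agree on $K$ modulo $\ve$. For $V\in\sT$ the crystal structure therefore identifies $p_1^*D(V)$ and $p_2^*D(V)$ over $\BB(R_\eta)$. One obtains a $\Q_{p^h}$-linear map
$$
\ell:T(V)\otimes T(V^\vee)\longrightarrow\BB(R_\eta),\qquad \ell(u\otimes u')=\langle p_1^*u,p_2^*u'\rangle .
$$
From now on $V$ is not unit-root. The values of $\ell$ are then of weight
$$
m=\lambda(V)+\lambda(V^\vee)>0 .
$$
A change of $t$ only changes the coordinate $\ve$. Automorphisms of $T(V)$ will always act on the tensor product \emph{through the first factor}.

\begin{lemma}\label{nonzero}
If $V$ is irreducible and $0\neq u\in T(V)$, then $\ell(u\otimes u')\neq0$ for some $u'\in T(V^\vee)$.
\end{lemma}

\begin{proof}
We may assume that $t$ is an \'etale coordinate on $U^\circ$. Let $\sO$ be a $p$-adically complete lift of the ring of $U^\circ$, with the Frobenius $t\mapsto t^p$. The ring $\tilde\sO$ of Witt vectors of the perfection is the completed direct sum of the $\sO\cdot[t]^i$ for $i\in\Z[1/p]\cap[0,1)$. Over $\tilde\sO$ the slope filtration of $V^\vee$ splits (\cite[2.5 and 2.6]{Ka}). Write the sections of the summand of largest slope as $y=\sum y_i[t]^i$, and let $V'\subset V^\vee$ be the $\sO[1/p]$-module generated by all the $\nabla_{d/dt}^jy_i$. This is the smallest subisocrystal whose base change to $\tilde\sO$ contains that summand. The image of its Frobenius pullback under $F$ has the same rank, and again contains the summand after base change. So $V'$ is stable under $F$, and $V'=V^\vee$ by (d).

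Write $t_i=p_i(t)$. As a $W(C)$-module via $p_1$, the ring $A_{\rm cris}(R_\eta/\ve)$ has the topological basis $[t_2]^i([t_2]-[t_1])^j/j!$, with $i$ as above and $j\geq0$. By Taylor's formula the coefficients of $\langle p_1^*u,p_2^*y\rangle$ in this basis are the $\langle u,\nabla_{d/dt}^jy_i\rangle$. Each $y$ is a $W(C)[1/p]$-linear combination of elements of $T(V^\vee)$. So if all $\ell(u\otimes u')$ vanish, $u$ annihilates $V'$, and $u=0$.
\end{proof}

By a \emph{place} $\fx$ over $x\in Y(k)$ we mean a $K$-embedding of $C$ in an algebraic closure $C_x$ of $k((t))$, where now $t$ is a parameter of $\hat\sO_{Y,x}$. For $x\in\Sigma$ we take the one in \ref{special}. Let $O$ be the valuation ring of $C_x$, let $v_\fx$ be the valuation with $v_\fx(t)=1$, and let $I_\fx={\rm Aut}(C_x/k((t)))$ be the inertia group. Consider the perfect domain
$$
\sA=\bigcup k[[s_1,s_2]],
$$
where the union is taken over all finite extensions $k((s))$ of $k((t))$ in $C_x$. It receives two maps $p_1,p_2$ from $O$, and $I_\fx$ acts on it through the first variable. With $\ve=t_1-t_2$ we put
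$$
(R_\fx,\varpi)=
\begin{cases}
(\sA,\ \ve)&\mbox{for }x\in U,\\
(\sA[(t_1/t_2)^{\pm1/p^\infty}],\ t_1/t_2-1)&\mbox{for }x\in S .
\end{cases}
$$
Expansion along the diagonal $s_1=s_2$ embeds $R_\fx$ in $C_x[[\ve^{1/p^\infty}]]$, which also contains $R_\eta$. In particular $\ord$ is defined on $R_\fx$.

For $a>0$ let $\nu_a$ be the monomial valuation on $\sA$ with $\nu_a(t_1)=a$ and $\nu_a(t_2)=1$. The \emph{initial form} of $0\neq y\in k[[s_1,s_2]]$ is its homogeneous part of lowest degree, and $y|_\Delta\in O$ denotes the restriction to $s_1=s_2$. We need three elementary facts.
\begin{enumerate}
\item[(A1)] If $j=\min_{\sigma\in I_\fx}\ord(\sigma y)$, then $y\in\ve^j\sA$. Indeed $k[[s_1,s_2]]$ is factorial, and for $k((s))$ normal the prime divisors of $\ve$ are the $I_\fx$-conjugates of the diagonal.
\item[(A2)] $v_\fx(y|_\Delta)\geq\nu_1(y)$, with equality if and only if the initial form does not vanish for $s_1=s_2$.
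\item[(A3)] The function $a\mapsto\nu_a(y)$ is concave. It is affine near $a=1$ if and only if the initial form is a monomial. In that case $(\sigma y)|_\Delta\neq0$ for all $\sigma\in I_\fx$.
\end{enumerate}

\begin{lemma}\label{integral}
There is a linear map $\ell_\fx$ from $T(V)\otimes T(V^\vee)$ to the elements of weight $m$ in $\BB(R_\fx)$, which commutes with $I_\fx$ and which agrees with $\ell$ in $\BB(C_x[[\ve^{1/p^\infty}]])$.
\end{lemma}

\begin{proof}
The (logarithmic) isocrystal $V$ gives a free $W(k)[[t]][1/p]$-module. Pull it back to $W(O)[1/p]$ by $t\mapsto[t]$ and choose a basis. We claim that the coordinates of $u\in T(V)$ lie in $W(O)[1/p]$. We may assume that they lie in $W(C_x)$.

If $F_n$ is the matrix of $F^{hn}$, then $\varphi^{hn}(u)=p^{hn\lambda(V)}F_n^{-1}u$. Since $\lambda(V)$ is the largest slope, the matrices $p^{hn\lambda(V)}F_n^{-1}$ are $p$-adically bounded, so their entries lie in $p^{-c}W(O)$ for a fixed $c$. Given $j$, choose $a$ such that $[t]^au$ has coordinates in $W(O)$ modulo $p^{j+c}$. The same then holds for $p^c[t]^a\varphi^{hn}(u)$. So the first $j$ Teichm\"uller coefficients $u_i$ of each coordinate satisfy $t^au_i^{p^{hn}}\in O$ for all $n$. Hence they lie in $O$, as claimed.

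The same applies to $V^\vee$. The maps $p_1$ and $p_2$ agree on $k[[t]]$ modulo $\varpi$, and for $x\in S$ they agree as maps of logarithmic rings. So $\langle p_1^*u,p_2^*u'\rangle$ is defined in $\BB(R_\fx)$. The stated compatibilities hold by functoriality.
\end{proof}

For $x\in S$ the valuation $\nu_1$ is non-negative on $R_\fx$. Dividing by the elements of positive valuation one obtains $\bar R=k[(1+\varpi)^{\pm1/p^\infty}]$, on which $I_\fx$ acts trivially. Let $\bar u\in V_x$ and $\bar u'\in V_x^\vee$ be the specializations of $u$ and $u'$ under $O\to k$. By the logarithmic Taylor formula the image of $\ell_\fx(u\otimes u')$ in $\BB(\bar R)$ is
$$
\sum_j\langle N_x^j\bar u,\bar u'\rangle\,(\log[1+\varpi])^j/j!\ .
$$
Comparing slopes, only the term $j=m$ can be non-zero, and its coefficient is fixed by $\varphi^h$. So this image is determined by the linear form
\begin{equation}\label{cusp}
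c_\fx:T(V)\otimes T(V^\vee)\longrightarrow\Q_{p^h},\qquad c_\fx(u\otimes u')=\langle N_x^m\bar u,\bar u'\rangle,
\end{equation}
which we take to be zero if $m$ is not an integer.

The integral Dieudonn\'e crystal of $A$ induces a lattice in $T(V)$. The definition of special points enters through the next lemma.

\begin{lemma}\label{partial}
Let $\fx$ be a place over $x\in\Sigma$. There is a $\Q_p$-linear automorphism $\delta$ of $T(V)$, preserving the lattice and commuting with $F$, such that $\Theta_\fx=\delta^{-1}F^{2r}$ satisfies
$$
\nu_{Qa}(\ell_\fx(w))=\nu_a(\ell_\fx(\Theta_\fx w))\quad\mbox{for all } w \mbox{ and all } a>0 .
$$
\end{lemma}

\begin{proof}
Extend the automorphism $\sum a_it^i\mapsto\sum a_i^Qt^i$ of $k((t))$ to an automorphism $\delta$ of $C_x$. By means of $\sG$ it acts on the Dieudonn\'e crystal over $k[[t]]$ and on its fibre over $C_x$, and it commutes with $F$. Since the Frobenius endomorphism of the closed fibre of $\sG$ is a scalar, one has $\delta=F^{2r}$ on $\sE_x$ and on its tensor powers. The projector defining $V$ and its conjugate under $\delta$ are horizontal and agree at $x$, hence they are equal. So $\delta$ acts on $T(V)$, and $V_x$ has a basis fixed by $\delta=F^{2r}$.

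Over $O/t$ the isocrystal $V$ is the pullback of $V_x$. So $u\in T(V)$ has coordinates $u_i\in A_{\rm cris}(O/t)[1/p]$ in that basis, and $u'$ has coordinates $u'_i$ in the dual basis. The coordinates of $\Theta_\fx u$ are the $\vartheta(u_i)$, where $\vartheta(y)=\delta^{-1}(y^Q)$. This $\vartheta$ is a $k$-linear automorphism of $O$ with $\vartheta(t)=t^Q$. It acts on $\sA$ through the first variable, and $\nu_a\circ\vartheta=\nu_{Qa}$.

Now adjoin to $W(\sA)$ the divided powers of $[t_1]$ and $[t_2]$, complete, and invert $p$. The resulting ring receives $\BB(\sA)$, the map $\vartheta$ acts on it, and $\nu_a^{(\rho)}$ extends to it for large $\rho$. In this ring
$$
\ell_\fx(u\otimes u')=\sum_i p_1(u_i)\,p_2(u'_i),
$$
hence $\ell_\fx(\Theta_\fx w)=\vartheta(\ell_\fx(w))$. The claim follows from \ref{val}, i).
\end{proof}

\section{Counting special points}

Fix $w\in T(V)\otimes T(V^\vee)$ with $\ell(w)\neq0$. Let $z$ be a representative of $\ell(w)$, and let $n$ be large and in a fixed residue class as in \ref{val}, iii), for $\nu=\ord$. Using a parameter $t$ at $x$, write
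$$
z_n=f\cdot\ve^{j_n}+\mbox{higher terms},\qquad e_\fx(w)=v_\fx(f)/j_n .
$$
By \ref{val}, iii), the number $e_\fx(w)$ can as well be computed from a representative of $\ell_\fx(w)$. It is independent of $n$, because $p^{-hm}\varphi^hz$ is another representative. If $t$ is replaced by $t'$, then $f$ is multiplied by $(dt/dt')^{j_n}$. So $e_\fx(w)$ is the order at $\fx$ of the multivalued form $f^{1/j_n}dt$. For $t\in K$ the element $f$ lies in a finite extension $L$ of $K$, and its divisor has degree zero. Hence
\begin{equation}\label{degree}
\sum_{x\in Y(k)}\ \operatorname*{mean}_{\fx\mid x}\ e_\fx(w)=\deg\Omega^1_Y,
\end{equation}
where the mean is taken over the places of $L$, weighted by the ramification indices.

Let $I\subset{\rm Aut}(C/K)$ be the subgroup generated by all inertia groups. Let $\Gamma$ be the group of automorphisms of $T(V)$ generated by $I$ and by the $\Theta_\fx$, for all places over $\Sigma$. Each $\gamma\in\Gamma$ is the product of a power $F^i$ and of a map preserving the lattice. We put $d(\gamma)=i\lambda(V)$ and
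$$
\kappa(\gamma)=p^{-d(\gamma)/m}\ord(\ell(\gamma w)).
$$
By \ref{val}, i), the function $\ord(\ell(\cdot))^{-m}$ is an ultrametric semi-norm on a $\Q_p$-vector space of finite dimension. It is bounded on lattices, and it has finitely many values modulo $p^\Z$. Since $F^h=p^{h\lambda(V)}$ on $T(V)$, the numbers $\kappa(\gamma)$ attain a minimum $\kappa\in(0,\infty)$.

\begin{proposition}\label{local}
Assume that $\kappa(\gamma)=\kappa$, and let $\fx$ be a place over $x$. Then
$$
e_\fx(\gamma w)\geq
\begin{cases}
0&\mbox{for }x\in U\setminus\Sigma,\\
-1&\mbox{for }x\in S,\\
2/(q-1)&\mbox{for }x\in\Sigma .
\end{cases}
$$
If equality holds, $\kappa(\sigma\gamma)=\kappa$ for all $\sigma\in I_\fx$. Moreover equality implies $c_\fx(\gamma w)\neq0$ for $x\in S$, and it implies $\kappa(\Theta_\fx^{\pm1}\gamma)=\kappa$ and $\lambda(V)=\lambda(V^\vee)$ for $x\in\Sigma$.
\end{proposition}

\begin{proof}
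Replacing $w$ by $\gamma w$ we may assume that $\gamma=1$. Let $z$ be a representative of $\ell_\fx(w)$. Then $\sigma z$ represents $\ell_\fx(\sigma w)$, with the same constant $c$. Take $n$ large and in the chosen residue class. By \ref{val}, ii), and by the minimality of $\kappa$,
$$
\ord(\sigma z_n)\geq\kappa p^{-n/m}=j_n\quad\mbox{for all }\sigma\in I_\fx .
$$
To obtain $\kappa(\sigma)=\kappa$ it suffices to have equality here for infinitely many $n$.

\smallskip\noindent
{\it The case $x\in U\setminus\Sigma$.} By (A1) one has $z_n=\ve^{j_n}y$ with $y\in\sA$, and $f=y|_\Delta\in O$. If $v_\fx(f)=0$, then $y$ is a unit, and so are all $\sigma y$.

\smallskip\noindent
{\it The case $x\in S$.} By (A1) one has $z_n=(t_1t_2)^{-i}\ve^{j_n}y$, for some $i$ and some $y\in\sA$. By (A2)
$$
0\leq\nu_1(z_n)=-2i+j_n+\nu_1(y)\leq j_n+v_\fx(f).
$$
Assume that $v_\fx(f)=-j_n$. Then $\nu_1(z_n)=0$, and the initial form of $y$ does not vanish for $s_1=s_2$. Since $I_\fx$ acts trivially on $\bar R$, all $\sigma y$ have the same initial form, hence $\ord(\sigma z_n)=j_n$. Moreover the image of $z_n$ in $\bar R$ vanishes at $\varpi=0$ to order exactly $j_n$. By \ref{val}, i), the image of $\ell_\fx(w)$ in $\BB(\bar R)$ is not zero, so $c_\fx(w)\neq0$.

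\smallskip\noindent
{\it The case $x\in\Sigma$.} We let $\gamma$ vary in $\Gamma$ again. Choose a representative $z^\gamma$ of $\ell_\fx(\gamma w)$, put $b_n=p^{(n-d(\gamma))/m}$, and define for $a>0$
$$
\psi_{\gamma,n}(a)=b_n\nu_a(z_n^\gamma)-\kappa\min(a,1),\qquad
\psi_\gamma=\liminf_n\psi_{\gamma,n},\qquad \psi=\inf_\gamma\psi_\gamma .
$$
For $z_n^\gamma\neq0$ write $z_n^\gamma=\ve^{i_n}y_n$ with $i_n=\min_\sigma\ord(\sigma z_n^\gamma)$. As above $b_ni_n\geq\kappa$ for large $n$. So
\begin{equation}\label{concave}
\psi_{\gamma,n}(a)=(b_ni_n-\kappa)\min(a,1)+b_n\nu_a(y_n)
\end{equation}
is non-negative and concave, and the same follows for $\psi_\gamma$ and $\psi$. For $\gamma=1$ and $n$ in the chosen class one has $i_n=j_n$ and $f=y_n|_\Delta$. By (A2)
\begin{equation}\label{upper}
\psi(1)\leq\psi_1(1)\leq\kappa\cdot e_\fx(w).
\end{equation}
Put $\alpha=\lambda(V)/m$. Since $d(\Theta_\fx)=2r\lambda(V)$, Lemma \ref{partial} says that
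\begin{equation}\label{scaling}
\psi_\gamma(Qa)+\kappa\min(Qa,1)=Q^\alpha\big(\psi_{\Theta_\fx\gamma}(a)+\kappa\min(a,1)\big).
\end{equation}
Taking the infimum, the same identity holds with $\psi$ on both sides. Concavity now gives
\begin{align*}
(Q+1)\psi(1)&\geq Q\,\psi(Q^{-1})+\psi(Q)\\
&=(Q^{1-\alpha}+Q^\alpha)(\psi(1)+\kappa)-2\kappa\ \geq\ 2q\,(\psi(1)+\kappa)-2\kappa .
\end{align*}
Hence $\psi(1)\geq2\kappa/(q-1)$, and (\ref{upper}) yields the inequality.

Assume that $e_\fx(w)=2/(q-1)$. Then $\alpha=1/2$, the function $\psi$ is affine on $J=[Q^{-1},Q]$, and $\psi_1(1)=\psi(1)$. Note that a concave function which is at least $\psi$ at the end points of $J$, and equal to $\psi$ at $1$, agrees with $\psi$ on $J$.

Let $\gamma$ be any element with $\psi_\gamma(1)=\psi(1)$. Then $\psi_\gamma=\psi$ on $J$, and by (\ref{scaling}) the elements $\Theta_\fx^{\pm1}\gamma$ have the same property as $\gamma$. By \ref{val}, ii) and iii), there are infinitely many $n$ with $\psi_{\gamma,n}(Q^{\pm1})\geq\psi(Q^{\pm1})$ and $\psi_{\gamma,n}(1)=\psi(1)$. For those $n$ the function (\ref{concave}) is affine on $J$. So $b_ni_n=\kappa$, and by (A3) one has $\ord(\sigma z_n^\gamma)=i_n$ for all $\sigma\in I_\fx$. Therefore $\kappa(\sigma\gamma)=\kappa$. This applies to $\gamma=1$ and to $\gamma=\Theta_\fx^{\pm1}$.
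\end{proof}

\begin{corollary}\label{bound}
One has $\#\Sigma\leq\frac{q-1}{2}\cdot\chi$. Assume that equality holds, that $V\in\sT$ is not unit-root, and that $\ell(w)\neq0$. Then $\lambda(V)=\lambda(V^\vee)$, one has $\ell(\sigma w)\neq0$ for all $\sigma\in I$, and $c_\fx(w)\neq0$ for all places over $S$.
\end{corollary}

\begin{proof}
Since $\sE$ is not unit-root, \ref{nonzero} provides some $V$ and $w$ with $\ell(w)\neq0$. For $\kappa(\gamma)=\kappa$, Proposition \ref{local} and (\ref{degree}), applied to $\gamma w$, give
$$
\frac{2\cdot\#\Sigma}{q-1}-\#S\leq\deg\Omega^1_Y .
$$
If this is an equality, one has equality in \ref{local} at all places, for all $V$, $w$ and $\gamma$ as above. The non-empty set of $\gamma$ with $\kappa(\gamma)=\kappa$ is then stable under left multiplication by the generators of $\Gamma$ and by their inverses. So it is all of $\Gamma$, and the assertions follow from \ref{local}.
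\end{proof}

\begin{corollary}\label{scalar}
Assume that $\#\Sigma=\frac{q-1}{2}\cdot\chi$ and that $s\in S$. If $V\in\sT$ is not unit-root, then $I$ acts on $T(V)$ by scalars, and $N_s\neq0$ on $V_s$.
\end{corollary}

\begin{proof}
We may discard the irreducible factors $V_i$ of $V$ with $\lambda(V_i)<\lambda(V)$. By \ref{nonzero} and \ref{bound} the remaining ones have $\lambda(V_i^\vee)=\lambda(V)$. So $T(V^\vee)=\bigoplus T(V_i^\vee)$, and by \ref{nonzero} the left kernel of $\ell$ is zero.

Let $\fx$ be a place over $s$. By \ref{bound} the kernel of the linear form $c_\fx$ is contained in that of $\ell$. Hence $c_\fx\neq0$, so $N_s\neq0$ by (\ref{cusp}), and the two kernels are the same hyperplane. Again by \ref{bound} this hyperplane is stable under $\sigma\in I$. So $c_\fx\circ\sigma=\xi\cdot c_\fx$ for some $\xi\in\Q_{p^h}^*$. For all $u$ the vector $\sigma u-\xi u$ lies in the left kernel of $\ell$, hence it is zero.
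\end{proof}

\section{Splitting of the endomorphisms and isogenies}\label{splitting}

We keep the assumptions of \ref{scalar}. Let $G\supset P$ be the monodromy groups of $M$, as in (c). By (b) the group $G$ is reductive, though not necessarily connected. Its Lie algebra is the fibre of a subisocrystal $\fg\subset\sE$. Since Frobenius pullback is an equivalence of the tensor category generated by $M$, this subisocrystal is stable under $F$. Write
$$
\fg=\fu\oplus\fh,
$$
where $\fu$ is the sum of the irreducible factors which are unit-root and $\fh$ is the sum of the others. Both are ideals, because their fibres are $G$-invariant. Endomorphisms of non-zero slope are nilpotent, so the centre of $\fg$ lies in $\fu$, and $\fh$ is semi-simple.

\begin{lemma}\label{unit}
If $\fh$ acts trivially on $V\in\sT$, then $V$ is unit-root. In particular $\fh\neq0$.
\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible. By (c) the Lie algebra of $P$ contains $D(\fu)$. So $P$ acts on $D(V)$ through a reductive group, and $V$ is semi-simple as a convergent isocrystal. Let $V_1$ be the first step of its slope filtration. The splittings of $V\to V/V_1$ form a torsor under the space of horizontal maps $V/V_1\to V_1$. On this space all slopes of $F$ are negative, so $1-F$ is bijective, and some splitting commutes with $F$. By (d) one has $V=V_1$.
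\end{proof}

\begin{proposition}\label{sl2}
$D(\fh)$ is a form of $\mathfrak{sl}_2$. One has $M=M_0\oplus M_1$, where $M_0$ is isoclinic of slope $1/2$ and annihilated by $\fh$, and where $D(M_1)$ is a form of the sum of $g_0>0$ copies of the standard representation.
\end{proposition}

\begin{proof}
For $\lambda(V)>0$ let $\xi_V:I\to\Q_{p^h}^*$ be the character given by \ref{scalar}. If $a\lambda(V)=b\lambda(V')$ for positive integers $a$ and $b$, then \ref{scalar}, applied to $V^{\otimes a}\oplus V'^{\otimes b}$, gives $\xi_V^a=\xi_{V'}^b$. So in the group $\Hom(I,\Q_{p^h}^*)\otimes\Q$, written additively, $\xi_V=\lambda(V)\cdot\xi$ for a fixed element $\xi$.

Let $\sE_\beta$ be the graded piece of slope $\beta$ of $\sE$ on $U^\circ$. For a slope $\beta\geq0$ let $j$ be the total rank of the pieces of larger slope. Then $\lambda(\bigwedge^{j+1}\sE)>0$. The piece of largest slope of $\bigwedge^j\sE$ has rank one, and that of $\bigwedge^{j+1}\sE$ is its tensor product with $\sE_\beta$. So $I$ acts on the $\Q_{p^h}$-structure of $D(\sE_\beta)$ by a character of class $\beta\cdot\xi$. By duality this also holds for $\beta<0$. For $\beta=0$ the character is trivial, since $\sE_0$ contains the identity. Hence for $n$ sufficiently divisible the unit-root $F$-isocrystal
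$$
\tau=\sE_0\oplus\bigoplus_{\beta,\beta'>0}\sE_\beta^{\otimes n\beta'}\otimes\sE_{-\beta'}^{\otimes n\beta}
$$
corresponds to a representation of $\pi_1(U^\circ)$ which is unramified on $Y$. By \cite{Cr} it extends to $Y$, and in particular it is overconvergent.

Let $G'\supset P'$ be the monodromy groups of $M\oplus\tau$. Since $\tau$ belongs to the convergent tensor category generated by $M$, the map $P'\to P$ is an isomorphism. The kernel of $G'\to G$ stabilizes the slope filtration of $M\oplus\tau$. By (c) it lies in $P'$, so it is trivial. Thus $\fg$ acts on $\tau$, extending the natural action of the Lie algebra of $P$. The map $\fg\to\sEnd(\tau)$ is a morphism of $F$-isocrystals with unit-root target, so it is zero on $\fh$.

Let $y\in D(\fh)$ be of slope zero. By (c) it lies in the Lie algebra of $P$, and we have just seen that it annihilates $D(\tau)$. Looking at $\sE_0$ one finds that $y$ acts by a scalar $y_\mu$ on the part of slope $\mu$ of $D(M)$. The other summands of $\tau$ show that $y_\mu$ is an affine function of $\mu$. Since $y$ has trace zero, the slope zero part of $D(\fh)$ has dimension at most one. A grading of a semi-simple Lie algebra is inner, so its part of degree zero contains a Cartan subalgebra. Hence $D(\fh)$ is a form of $\mathfrak{sl}_2$, with slopes $-a,0,a$, say.

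The Killing form is an isomorphism $\fh\to\fh^\vee$, so $\fh_s$ is a form of $\mathfrak{sl}_2$ as well. By \ref{scalar} the residue $N_s$ is a non-zero nilpotent derivation of $\fh_s$, hence $N_s^2\neq0$ on $\fh_s$. So two slopes of $\fh_s$ differ by $2$, and the specialization theorem for Newton polygons gives $a\geq1$. If the $j$-th symmetric power of the standard representation occurs in $D(M)$, then two slopes of $D(M)$ differ by $ja$. As these slopes lie in $[0,1]$, only $j=0$ and $j=1$ occur.

Let $M_0$ be the part of $M$ annihilated by $\fh$, and $M_1=\fh M$. By \ref{unit}, applied to $\sEnd(M_0)$, the factor $M_0$ is isoclinic. Its slope can be read off at a special point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part i) is contained in \ref{bound}. For ii) we take for $\Sigma$ the set of all $q$-special points, which is not empty since $\chi>0$. We fix $s\in S$ and write $K_s=k((t))$ for the completion of $K$ at $s$.

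Let $A'$ be a simple isogeny factor of $A$ on whose isocrystal $M'$ the algebra $\fh$ acts non-trivially. Then $\fh$ is a direct factor of $\sEnd(M')$. So $N_s\neq0$ on $M'_s$, and by (a) the reduction of $A'$ at $s$ contains a non-trivial torus. Its rational character group is a vector space over the division algebra $\End(A')\otimes\Q$. Hence $\End(A')\otimes\Q_p$ acts faithfully on the $p$-divisible group of the torus, up to isogeny. By (b) the projector onto $M'\cap M_0$ lies in this algebra. Its image has slope $1/2$, so it acts as zero on the torus, and it vanishes. Therefore $A$ is isogenous to a product $A_0\times A_1$, where $A_i$ has the isocrystal $M_i$.

Let $\sU\subset\sEnd(M_1)$ be the centralizer of $\fh$. It has rank $g_0^2$, and by \ref{unit} it is unit-root. Its slopes at $s$ are then zero as well. So its residue vanishes, and it is a unit-root $F$-isocrystal on $k[[t]]$, hence trivial. One obtains a central simple $\Q_p$-algebra of dimension $g_0^2$ acting on the restriction of $M_1$ to $k[[t]]$. The image of $N_s$ is a non-zero module over it, hence of dimension at least $g_0=\dim A_1$. By (a) the reduction of $A_1$ at $s$ is totally degenerate. Moreover the Dieudonn\'e functor is fully faithful over $K_s$ by \cite{BM}, so the endomorphism ring of $A_1[p^\infty]$ over $K_s$ has rank at least $g_0^2$.

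Over $K_s$ the abelian variety $A_1$ is uniformized by a period pairing
$$
{\bf q}:X\times X'\longrightarrow K_s^*
$$
between two lattices of rank $g_0$, whose valuation is a non-degenerate bilinear form. The endomorphisms of $A_1$ over $K_s$ are the pairs $(a,a')\in\End(X)\times\End(X')$ with
\begin{equation}\label{periods}
{\bf q}(ax,x')={\bf q}(x,a'x').
\end{equation}
Those of $A_1[p^\infty]$ have the same description, with $X$, $X'$ and $K_s^*$ replaced by their $p$-adic completions. In both cases $a'$ is the adjoint of $a$ for the valuation of ${\bf q}$. By the rank estimate each $a\in\End(X)$ has a non-zero multiple with integral adjoint which satisfies (\ref{periods}) in the completion of $K_s^*$. The kernel of the completion map is the torsion group $k^*$. So a further multiple satisfies (\ref{periods}) in $K_s^*$, and the endomorphism algebra of $A_1$ over $K_s$ is the full matrix algebra of size $g_0$ over $\Q$. Consequently $A_1$ is geometrically isogenous to the $g_0$-th power of an elliptic curve. By \cite{Oo} the factor $A_0$ is geometrically isogenous to a supersingular abelian variety $B$ over $k$.

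The Galois group acts on the homomorphisms between two semi-stable abelian varieties through a finite quotient, and the inertia groups act unipotently, hence trivially. So there is a finite \'etale covering $Y'\to Y$ over which $A$ is isogenous to $B\times E^{g_0}$. Here $E$ is semi-stable, non-isotrivial, and smooth over the preimage of $U$. As long as $j(E)$ is a $p$-th power, $E$ is the Frobenius pullback of an isogenous curve. So we may assume that $j(E)$ is separable, and then the Higgs field of $E$ is not zero.

Write $\omega$ for the Hodge bundle of $E$ and $\chi'=\deg(Y'/Y)\cdot\chi$. The Hasse invariant of $E$ vanishes on the preimage of $\Sigma$, so
$$
\frac{q-1}{2}\cdot\chi'\leq(p-1)\deg\omega\leq\frac{p-1}{2}\cdot\chi' .
$$
Hence $q=p$, and the Higgs field of $E$ is an isomorphism. This proves ii).

For iii) let $E$ be modular. Its Hasse invariant has simple zeros, so there are $\frac{p-1}{2}\cdot\chi'$ supersingular fibres. Each of them has a model over $\F_{p^2}$ with Frobenius endomorphism $-p$. Since the Higgs field is maximal, the completion of $E$ along this fibre is the base change of the universal deformation of that model over $\F_{p^2}[[t]]$. So all those points are $p$-special for $E$. They remain so for $B\times E^{g_0}$ if $B$ is replaced by a power of a supersingular elliptic curve.
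\end{proof}

\section{Families with maximal Higgs field}

Consider two non-isotrivial elliptic curves over a function field in one variable over $k$, both with non-zero Higgs field. An isogeny between them which is not divisible by $p$ has degree prime to $p$. Otherwise the $p$-part of its kernel, or of the kernel of its dual, would be a non-trivial Frobenius kernel. One of the two curves would then be related to a Frobenius pullback by an isogeny of degree prime to $p$, and its Higgs field would vanish.

\begin{proof}[Proof of Corollary \ref{higgs}]
The residues of $\theta$ are bijective, so $A$ is totally degenerate along $S$. In particular it is generically ordinary and not isotrivial. Since $\deg E^{0,1}=-\deg E^{1,0}$, one has $2\deg E^{1,0}=g\chi$. The Hasse--Witt map $E^{1,0}\to F^*E^{1,0}$ is bijective along $S$, and its determinant vanishes on a divisor of degree $g\cdot\frac{p-1}{2}\cdot\chi$, supported on the non-ordinary points.

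Over $U$ this map is the composite $E^{1,0}\to H\to H/H'$, where $H$ is the de Rham bundle and $H'$ the conjugate filtration, a horizontal subbundle. If $x$ is $p$-special, Frobenius and Verschiebung have the same image on the Dieudonn\'e module of $A_x$, so $H'_x=E^{1,0}_x$. The Hasse--Witt map then vanishes at $x$, and its derivative is $\theta_x$. So its determinant vanishes at $x$ to order exactly $g$. If all non-ordinary points are $p$-special, their number is therefore $\frac{p-1}{2}\cdot\chi$. Theorem \ref{main} applies, and $B=0$ since $A$ is generically ordinary.

For the converse we may replace $Y$ by the \'etale covering, since this does not change the complete local rings. So let $A$ be isogenous to $E^g$ with $E$ modular, and put $\Lambda=\Hom(E,A)$. For $\phi\in\Lambda\setminus p\Lambda$ let $E'\subset A_K$ be the image of $\phi$. The map $H^1(\sO_{A_K})\to H^1(\sO_{E'})$ is surjective, and so is $\theta$. Hence $E'$ has a non-zero Higgs field, and by the remark above $\phi$ is injective on $E[p]$.

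Over the separable closure of $K$ the group $E[p]$ has no non-trivial \'etale subgroup. So the simple subgroups of $E[p]\otimes\Lambda$ are the $E[F]\otimes\phi$ for $\phi\in\Lambda\setminus p\Lambda$, and none of them lies in the kernel of $E\otimes\Lambda\to A$. This isogeny therefore has degree prime to $p$, and $A[p^\infty]\simeq E[p^\infty]^g$ over $U$. As in the proof of \ref{main}, iii), the non-ordinary points are $p$-special.
\end{proof}

The condition in \ref{higgs} is not automatic.

\begin{example}\label{counter}
Let $p$ be odd, and let $q$ be a power of $p$ such that $q-1$ has an odd prime divisor $l$, for example $q=p^3$. Take $Y=\mathbb P^1$ with coordinate $t$, and $S=\mathbb P^1(\F_q)$, so $\chi=q-1$. For $i=0,1$ consider
$$
E_i:\quad y^2=x(x-1)\big(x-(t+i)^{q-1}\big).
$$
This family is smooth outside of $S$. It has fibres of type $I_{2(q-1)}$ over $t=-i$ and $t=\infty$, and of type $I_2$ over the other $q-1$ points of $S$. So its Hodge bundle has degree $(q-1)/2$. As the $j$-invariant is separable, the Higgs field is maximal. The same then holds for $A=E_0\times_UE_1$.

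Assume that $E_0$ and $E_1$ become isogenous over some covering of $Y$. Both are semi-stable and $Y$ is simply connected, so there is a cyclic isogeny over $K$, of degree prime to $p$. Comparing the fibres over $t=0$ one finds that $l$ divides its degree. Hence $E_0[l]$ is a reducible Galois module. On the other hand, the Legendre family has monodromy group ${\rm Sl}_2(\F_l)$ by \cite{Ig}, and $E_0$ is its pullback under a cyclic covering. So the monodromy group of $E_0[l]$ contains the commutator subgroup of ${\rm Sl}_2(\F_l)$, which acts irreducibly. This contradiction shows that $A$ is not isogenous to a product $B\times E^{g_0}$ over any covering of $Y$.
\end{example}

The assumption $S\neq\emptyset$ was first needed in \ref{scalar}. Without it the bound in \ref{main}, i), still holds, and one expects the families reaching it to come from compact Shimura curves. We have no proof of this.

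\end{document}
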